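\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\zp}{\mathcal Z_P}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\ko}{\Bbbk}

\begin{document}

\title[The largest order of a Massey product]{Moment-angle manifolds, permutohedra and the largest order of a Massey product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest order of a nontrivial Massey product in the cohomology of a moment-angle manifold over an $n$-dimensional flag nestohedron is $(1+o(1))2^n$. The permutohedron gives nontrivial products of 3-dimensional classes of every order from $5$ to $(1-O(n^{-1/2}))2^n$, over the integers and over every field, and no nestohedron gives an order above $2^n+n/2-2$. We also show that the $n$-dimensional associahedron gives every order from $5$ to $n-4$, and that the graph-associahedron of any connected graph with at least $ck\log k$ vertices gives the order $k\ge5$.
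\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how long a nontrivial Massey product in the cohomology of a moment-angle manifold $\zp$ can be when $P$ is a flag nestohedron of dimension $n$. All such polytopes are 2-truncated cubes, by a theorem of Buchstaber and Volodin~\cite{BV}. Limonchenko~\cite{L} constructed, for each $n$, one of them together with an $n$-fold product of 3-dimensional classes. We show that the largest possible order $\mu(n)$ satisfies
$$
\bigl(1-O(n^{-1/2})\bigr)\,2^n\le\mu(n)\le 2^n+\frac n2-2,
$$
see Theorem~\ref{main}. The upper bound is a count of degrees. The lower bound is attained on the permutohedron, again by 3-dimensional classes. Thus the order $n$ is replaced by the asymptotically optimal one.

Nontrivial triple products in moment-angle manifolds were discovered by Baskakov~\cite{Ba}, and those of lowest degree were classified by Denham and Suciu~\cite{DS} and by Grbi\'c and Linton~\cite{GL0}. Buchstaber and Kornev~\cite{BK} study extremal problems for triple products. The construction of~\cite{L} was extended to highly connected manifolds in~\cite{L2} and to direct families of flag nestohedra in~\cite{BL}. The closest result to ours is that of Grbi\'c and Linton~\cite{GL}, who found higher products over permutohedra and stellahedra. For the nestohedra in these works the order does not exceed the dimension.

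We call a product nontrivial if \emph{no} defining system gives zero. The arguments of~\cite{L} and~\cite{GL} examine multihomogeneous defining systems, and for orders at least $4$ this is a real restriction: the product of~\cite{L} contains zero once all defining systems are admitted (see the remark after Proposition~\ref{system}). We keep the triangular pattern of missing edges from~\cite{L}, but add to the classes summands of other multidegrees, which exclude the unwanted defining systems.

Let $\ko$ be a field or $\mathbb Z$, and let $K$ be a simplicial complex on $m$ vertices, with no ghost vertices. For distinct vertices we write $x\sim y$ if $\{x,y\}$ is an edge, and $x\perp y$ otherwise. Applied to sets, these symbols refer to all their elements. The \emph{face ring} $\ko[K]$ is the quotient of the polynomial ring in variables $v_x$ of degree $2$ by the squarefree monomials corresponding to the non-faces of $K$. Let $\Lambda$ be the exterior algebra on variables $u_x$ of degree $1$. The \emph{Koszul algebra} of $K$ is $\Lambda\otimes\ko[K]$ with the differential $du_x=v_x$, $dv_x=0$.

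\begin{defi}
The \emph{moment-angle complex} $\zk$ is the set of points $z\in(\mathbb D^2)^m$ such that $\{x\colon|z_x|<1\}\in K$. For a simple $n$-polytope $P$ with $m$ facets, the \emph{moment-angle manifold} is $\zp=\mathcal Z_{K_P}$, where $K_P$ is the nerve of the facets of $P$. It is a smooth closed 2-connected manifold of dimension $m+n$, see~\cite{TT}.
\end{defi}

The cohomology of the Koszul algebra is $H^*(\zk;\ko)$ \cite[Theorem 4.5.4]{TT}. We use the following stronger statement, due to Franz.

\begin{theo}[{\cite[Theorems 1.1 and 2.1]{Fr}}]
The singular cochain algebra $C^*(\zk;\ko)$ is connected with $\Lambda\otimes\ko[K]$ by a zigzag of quasi-isomorphisms of differential graded algebras.
\end{theo}

Quasi-isomorphisms preserve Massey products~\cite{Ma}, so all computations below take place in the Koszul algebra.

\section{Nestohedra and their nerve complexes}

We first recall the polytopes to be used; see~\cite[\S1.5]{TT} and~\cite{CD}.

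\begin{defi}
A \emph{connected building set} $B$ is a family of nonempty subsets of $[n+1]$ which contains $[n+1]$, all singletons, and the union of any two of its members that intersect. Its \emph{nestohedron} is the Minkowski sum of the simplices $\operatorname{conv}\{e_i\colon i\in S\}$, $S\in B$. If $B$ consists of the vertex sets of the connected subgraphs of a connected graph $\Gamma$, the nestohedron is the \emph{graph-associahedron} $P_\Gamma$, and the proper members of $B$ are called \emph{tubes}.
\end{defi}

A nestohedron is a simple $n$-polytope with one facet for each proper member of $B$. Hence
\begin{equation}\label{facets}
m\le2^{n+1}-2.
\end{equation}
This inequality passes to products, so it also covers disconnected building sets. Graph-associahedra are flag polytopes. Two tubes are adjacent in $K_{P_\Gamma}$ exactly when they are nested, or are disjoint with disconnected union.

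\begin{exam}
The complete graph gives the \emph{permutohedron} $Pe^n$. The vertices of its nerve are the nonempty proper subsets of $[n+1]$, and adjacency is strict inclusion. The path gives the \emph{associahedron} $As^n$. The vertices of its nerve can be identified with the diagonals of an $(n+3)$-gon, two being adjacent when they do not cross. The star with $n$ leaves gives the \emph{stellahedron} $St^n$, which has $2^n+n-1$ facets.
\end{exam}

\begin{prop}\label{induced}
The graph of $K_{P_\Gamma}$ has an induced subgraph isomorphic to
\begin{itemize}
\item[(a)] the graph of $K_{Pe^{l-1}}$, if some tube has at least $l$ neighbours outside it;
\item[(b)] the graph of $K_{As^l}$, if $\Gamma$ has an induced path with $l$ edges.
\end{itemize}
\end{prop}
\begin{proof}
For (a), add to the tube the nonempty proper subsets of a set of $l$ neighbours. The resulting tubes meet each other, so they are adjacent only when nested. For (b), take the proper subpaths.
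\end{proof}

\section{Defining systems in the Koszul algebra}

In this section we bound the order of a Massey product from above and prepare the tools for the lower bound. Matrices have rows and columns $0,\ldots,k$, and $E_t$ is the matrix unit in position $(t-1,t)$. We use the definition of Kraines~\cite{Kr} in matrix form.

\begin{defi}
A \emph{defining system} for classes $\alpha_1,\ldots,\alpha_k$ of positive degree is a strictly upper triangular matrix $C$ with $\deg C_{st}=1+\sum_{s<i\le t}(\deg\alpha_i-1)$, such that $C_{t-1,t}$ represents $\alpha_t$ and $dC-\overline CC$ is zero outside the corner $(0,k)$. Here $\overline c=(-1)^{\deg c}c$. The classes of these corner entries form the \emph{Massey product} $\langle\alpha_1,\ldots,\alpha_k\rangle$. It is \emph{nontrivial} if it is nonempty and does not contain zero.
\end{defi}

For 3-dimensional classes $\overline C=-C$. Since $C_{0k}$ is arbitrary, the product then contains zero if and only if $dC+C^2=0$ for some defining system.

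\begin{prop}\label{upper}
If $H^*(\zp;\ko)$ has a nontrivial $k$-fold Massey product, then $2k+2\le m+n$. For a nestohedron this gives $k\le2^n+n/2-2$.
\end{prop}
\begin{proof}
If $\alpha_i=0$, replacing all $C_{st}$ with $s<i\le t$ by zero gives a defining system with value zero. So all the classes are nonzero and have degree at least $3$. The product lies in degree at least $3k-k+2$, which cannot exceed $\dim\zp$. Now apply~\eqref{facets}.
\end{proof}

The next formula is our source of defining systems.

\begin{prop}\label{system}
Let $\omega_t\in\Lambda^2$ and $d\omega_t=\xi_t-\eta_t$ with $d\xi_t=0$, for $1\le t\le k$. Put
$$
\Omega=\sum\omega_tE_t,\quad V=\sum\xi_tE_t,\quad W=\sum\eta_tE_t,\quad G=(1-\Omega)^{-1}.
$$
If $\xi_i\eta_j=0$ whenever $i<j$ and $(i,j)\ne(1,k)$, then $VG$ is a defining system for $[\xi_1],\ldots,[\xi_k]$ with value $[\xi_1\omega_2\cdots\omega_{k-1}\eta_k]$.
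\end{prop}
\begin{proof}
We have $dG=G(V-W)G$, so $d(VG)+(VG)^2=VGWG$. The entry $(i-1,j)$ of $VGW$ is $\xi_i\omega_{i+1}\cdots\omega_{j-1}\eta_j$ for $i<j$, and its other entries are zero.
\end{proof}

\begin{rema}
The polytope of~\cite{L} of dimension $k$ has facets $a_t,b_t$ with $a_i\perp b_j$ for $i\le j$, $(i,j)\ne(1,k)$. Its classes correspond to
\begin{equation}\label{standard}
\omega_t=u_{a_t}u_{b_t},\qquad\xi_t=v_{a_t}u_{b_t},\qquad\eta_t=u_{a_t}v_{b_t}.
\end{equation}
Let $k\ge4$ and $w=u_{a_2}+u_{b_3}$. Redefine $\omega_2=wu_{b_2}$, $\omega_3=u_{a_3}w$, $\eta_2=\xi_2-d\omega_2$ and $\xi_3=\eta_3+d\omega_3$. The classes $[\xi_t]$ do not change. Proposition~\ref{system} still applies, because $\eta_2$ lies in the ideal $(v_{b_2},v_{b_3})$ and $\xi_3$ in the ideal $(v_{a_2},v_{a_3})$. But now $\omega_2\omega_3=0$. Hence the main theorem of~\cite{L} has to be read as a statement about multihomogeneous defining systems. We do not use it below.
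\end{rema}

To treat arbitrary defining systems we regard them as partially flat connections. This is a form of the relation between Massey products and triangular representations~\cite{Dw}. The operators $\nabla_x$ below satisfy the relations of the quadratic dual of $\ko[K]$, cf.~\cite[Chapter 8]{TT}.

Let $\partial_x$ be the odd derivation $\partial/\partial u_x$ of $\Lambda$. In the rest of this section, the matrices over $\Lambda$ are strictly upper triangular, each has entries of a single parity, and brackets are graded commutators. The \emph{superdiagonal} of $Y$ is $(Y_{01},\ldots,Y_{k-1,k})$. We say that $Y$ \emph{vanishes on $[i,j]$} if $Y_{st}=0$ for $i\le s<t\le j$.

\begin{prop}\label{curv}
Let $\alpha_t=[\sum\lambda_t(x,y)v_xu_y]$, where each unordered pair $\{x,y\}$ of distinct vertices is taken once, and $\lambda_t$ is symmetric and zero on edges. Suppose $0\in\langle\alpha_1,\ldots,\alpha_k\rangle$. Then there are even matrices $F_{xy}=F_{yx}$ over $\Lambda$ and odd derivations $D_x$ of the algebra of strictly upper triangular matrices such that, for distinct $x,y,w$:
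\begin{itemize}
\item[(a)] $(F_{xy})_{t-1,t}=\lambda_t(x,y)$, and $F_{xy}=0$ if $x\sim y$.
\item[(b)] $D_xD_y+D_yD_x=[F_{xy},\,\cdot\,]$ and $D_xF_{yw}+D_yF_{wx}+D_wF_{xy}=0$.
\item[(c)] If $w\sim\{x,y\}$, then $D_wF_{xy}=0$. If $\{x',y'\}\sim\{x,y\}$, then $F_{x'y'}$ commutes with $F_{xy}$.
\item[(d)] If $Y$ vanishes on $[i,j]$, so does $D_xY$. If $Y$ vanishes on $[i,j]$ apart from the entry $(i,j)$, so does $D_xY$, and $(D_xY)_{ij}=\partial_xY_{ij}$.
\end{itemize}
\end{prop}
\begin{proof}
Take a defining system with $dC+C^2=0$ and split it by polynomial degree in the $v_x$, as $C=C^{(0)}+C^{(1)}+\cdots$. Then $dC^{(0)}+C^{(0)}C^{(1)}+C^{(1)}C^{(0)}=0$. Since $d$ is injective on $\Lambda^{>0}$, induction on $t-s$ gives $C^{(0)}_{st}=0$. Hence $dC^{(1)}+(C^{(1)})^2=0$. Write $C^{(1)}=\sum v_xC_x$ and put
$$
F_{xy}=\partial_xC_y+\partial_yC_x+C_xC_y+C_yC_x,\qquad D_xY=\partial_xY+[C_x,Y].
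$$
If $x\sim y$, then $F_{xy}$ is the coefficient of the basis monomial $v_xv_y$ in $dC^{(1)}+(C^{(1)})^2$, so it is zero. In general $(F_{xy})_{t-1,t}$ is the sum of the coefficients of $v_xu_y$ and $v_yu_x$ in $C_{t-1,t}$. This sum is not changed by coboundaries, which proves (a).

For the operators $\nabla_x=\partial_x+C_x$ on $\Lambda^{k+1}$ we have $F_{xy}=[\nabla_x,\nabla_y]$ and $D_xY=[\nabla_x,Y]$. So both formulae in (b) are Jacobi identities. Part (c) follows from (a) and (b). Part (d) holds since $C_x$ is strictly upper triangular.
\end{proof}

We need three facts about commuting matrices. Let $k\ge5$, and call $Y$ \emph{thin} if it vanishes on $[1,k-1]$ and on $[3,k]$. This means that its only possible nonzero entries outside row $0$ are $Y_{1k}$ and $Y_{2k}$. By (d), the derivations $D_x$ preserve thinness.

\begin{lemm}\label{thin}
If $Y$ commutes with even matrices $S$ and $S'$ whose superdiagonals are $(0,0,1,\ldots,1)$ and $(0,\ldots,0,1)$, then $Y$ is thin.
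\end{lemm}
\begin{proof}
We show by induction on $\delta=1,\ldots,k-3$ that $Y_{s,s+\delta}=0$ for $s\ge2$. For $2\le s<k-\delta$ the induction hypothesis gives
$$
0=[Y,S]_{s,s+\delta+1}=Y_{s,s+\delta}-Y_{s+1,s+\delta+1}.
$$
So these entries are all equal, and one of them is $Y_{k-\delta-1,k-1}=[Y,S']_{k-\delta-1,k}=0$. Next, for $t=2,\ldots,k-1$ in turn, we get $0=[Y,S]_{1,t+1}=Y_{1t}$, because $S_{12}=0$ and the rows $s\ge3$ of $Y$ are zero.
\end{proof}

\begin{lemm}\label{row}
Let a thin matrix $Y$ commute with an even matrix $S$. Suppose $S_{01}=0$, $S_{c,c+1}=1$, and $Y_{0l}=0$ for $l<c$. Then $Y_{0c}=0$ if $c\le k-2$, and $Y_{0c}=S_{02}Y_{2k}$ if $c=k-1$.
\end{lemm}
\begin{proof}
Compare the entries $(0,c+1)$ of $YS$ and $SY$.
\end{proof}

\begin{lemm}\label{block}
Let $3\le t\le k$. Suppose $Y$ has zero superdiagonal and commutes with even matrices $S^{(1)},\ldots,S^{(t-2)}$, where $S^{(s)}_{s-1,s}=1$ for all $s$, $S^{(s)}_{01}=0$ for $s\ge2$, and $S^{(1)}$ vanishes on $[t-2,t]$. Then $Y$ vanishes on $[1,t]$.
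\end{lemm}
\begin{proof}
Call the positions $(0,t-2)$, $(0,t-1)$, $(0,t)$ exceptional. Suppose $Y_{s,s+\delta}\ne0$ at a non-exceptional position with $s+\delta\le t$. Choose $\delta$ minimal, and then $s$ minimal. We have $\delta\ge2$, so $s\le t-2$. If $s=0$, then $\delta\le t-3$ and $[Y,S^{(\delta+1)}]_{0,\delta+1}=Y_{0\delta}\ne0$, a contradiction. If $s\ge1$, then
$$
0=[S^{(s)},Y]_{s-1,s+\delta}=Y_{s,s+\delta}-\sum_{l<s+\delta}Y_{s-1,l}\,S^{(s)}_{l,s+\delta}.
$$
By minimality, a factor $Y_{s-1,l}$ can be nonzero only at an exceptional position. There $s=1$ and $l\ge t-2$, so the other factor is zero. This is again a contradiction.
\end{proof}

\section{Massey products}

We now give a sufficient condition on the graph of $K$ for a nontrivial $k$-fold product to exist (Theorem~\ref{criterion}). We apply it first to associahedra, where the verification is short, and then to permutohedra, which gives the main result (Theorem~\ref{main}).

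\begin{defi}
Let $k\ge5$. Let $J$ and $O$ be disjoint sets, each consisting of at least two pairwise non-adjacent vertices of $K$. Let $a_2,b_2,\ldots,a_k,b_k$ be distinct vertices outside $J\cup O$. For $2\le s\le k$ denote by $Q_s$ the set of all vertices $q\perp O$ satisfying both of the following:
\begin{itemize}
\item[(L)] $q\perp J\cup\{a_2,\ldots,a_{s-1}\}$, or else $s\ge3$ and $q\perp b_{s-1}$;
\item[(R)] $q\perp\{b_{s+1},\ldots,b_k\}$, or else $s<k$ and $q\perp a_{s+1}$.
\end{itemize}
These data form a \emph{$k$-configuration} if:
\begin{itemize}
\item[(C1)] $a_i\perp b_j$ for $2\le i\le j\le k$, and $J\perp b_j$ for $2\le j<k$.
\item[(C2)] $J\sim O\cup\{a_2,a_k,b_k\}$ and $b_{k-1}\sim\{a_k,b_k\}$. The vertex $a_2$ has exactly one neighbour $o_*$ in $O$, and $o_*\sim a_{k-1}$.
\item[(C3)] For $3\le t<k$, the vertices $b_{t-1},a_t,b_t,a_{t+1},b_{t+1}$ have at least two common neighbours in $O$.
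\item[(C4)] Some $q_*\in Q_3\cap\dots\cap Q_k$ satisfies $q_*\sim J\cup\{a_2,\ldots,a_{k-1}\}$.
\item[(C5)] For $3\le s\le t<k$, some vertex of $Q_s$ is adjacent to $b_t$ and to at least two vertices of $J$.
\item[(C6)] For $t<k$ and $2\le s\le t-2$, each of the pairs $\{b_{t-1},a_t\}$ and $\{b_{t-1},b_t\}$ has a common neighbour in $Q_s$.
\item[(C7)] The vertices $a_k,b_k$ have a common neighbour in $Q_3$.
\end{itemize}
\end{defi}

Only the graph of $K$ is involved, and a $k$-configuration in an induced subgraph is one in the whole graph. Order $J$ and $O$ linearly, with $o_*$ last in $O$. Put
$$
\xi_1=\sum_{z<z'\text{ in }J}v_zu_{z'},\qquad\zeta_1=\sum_{o<o'\text{ in }O}v_ou_{o'},\qquad\theta=\sum_{o\in O}u_o,
$$
and define integral 3-dimensional classes by
$$
\alpha_1=[\xi_1+\zeta_1],\qquad\alpha_s=\Bigl[v_{a_s}u_{b_s}+\sum_{q\in Q_s}v_q\theta\Bigr],\quad2\le s\le k.
$$

\begin{theo}\label{criterion}
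For any $k$-configuration in $K$, the product $\langle\alpha_1,\ldots,\alpha_k\rangle$ is nontrivial in $H^*(\zk;\ko)$.
\end{theo}
\begin{proof}
\emph{Step 1: the product is defined.} Use~\eqref{standard} for $t\ge2$, and put $\omega_1=\sum_{z<z'}u_zu_{z'}$, $\eta_1=\xi_1-d\omega_1$. By (C1), Proposition~\ref{system} gives a defining system $C_0=VG$ for the classes $[\xi_t]$.

For each $s\ge2$ and $q\in Q_s$ form the matrix $N=L\zeta E_sR$ with $\zeta=v_q\theta$. Here $L=1$ if the first alternative in (L) holds, and $L=1-\Omega$ otherwise. Likewise $R=G$ if the first alternative in (R) holds, and $R=1$ otherwise. Since $d\zeta=0$,
$$
dN+C_0N+NC_0=(dL+C_0L)\,\zeta E_sR+L\zeta E_s\,(RC_0-dR).
$$
For $L=1$ we have $dL+C_0L=VG$, whose column $s-1$ lies in the ideal $(\xi_1,\ldots,\xi_{s-1})$. For $L=1-\Omega$ we get $W$, whose column $s-1$ has only the entry $\eta_{s-1}$. For $R=G$ we have $RC_0-dR=GWG$, whose row $s$ lies in the ideal $(\eta_{s+1},\ldots,\eta_k)$. For $R=1$ we get $VG$, whose row $s$ lies in the ideal $(\xi_{s+1})$. In each case $v_q$ annihilates these elements, so $dN+C_0N+NC_0=0$.

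The same holds for one more matrix, $N=\zeta_1E_1$, since $\zeta_1\xi_2=0$ by (C2). The product of any two of the matrices $N$ is zero, because $\theta^2=0$, $\zeta_1v_q=0$ and $E_1^2=0$. Therefore $C_0+\sum N$ is a defining system for $\alpha_1,\ldots,\alpha_k$.

Now suppose that the product contains zero, and take $F_{xy}$, $D_x$ from Proposition~\ref{curv}; the letters (a)--(d) refer to its parts. Put $X_t=F_{a_tb_t}$. By (a), the superdiagonal of $X_t$ is that of $E_t$, and for two vertices of $J$, or two of $O$, the superdiagonal of $F_{xy}$ is that of $E_1$. For $q\in Q_s$ and $o\in O$ we have $(F_{qo})_{s-1,s}=1$ and $(F_{qo})_{01}=0$. As $q_*\sim J$, we have $q_*\notin Q_2$, so $U_o=F_{q_*o}$ has superdiagonal $(0,0,1,\ldots,1)$.

\emph{Step 2: vanishing in row $0$.} For distinct $z,z'\in J$ the matrix $F_{zz'}$ commutes with $U_o$ and $X_k$ by (c). It is thin by Lemma~\ref{thin}. Fix one such matrix and call it $Z$. Lemma~\ref{row}, applied to $F_{zz'}-Z$ and $U_o$ for $c=2,\ldots,k-2$, shows that $F_{zz'}-Z$ vanishes on $[0,k-2]$. By (d), so does $D_xF_{zz'}-D_xZ$.

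Each $D_xF_{zz'}$ is thin and has zero entry $(0,1)$. It commutes with every even matrix $S$ such that $[F_{zz'},S]=0$ and $D_xS=0$. We use this observation three times.

First,
\begin{equation}\label{brow}
(D_{b_t}Z)_{0c}=0\qquad\text{for }2\le t<k,\ c<t.
\end{equation}
We argue by induction on $c$. For $c\ge2$, conditions (C5) and (C3) provide $q\in Q_{c+1}$, distinct $z,z'\in J$, and $o\in O$ with $\{q,o\}\sim\{b_t,z,z'\}$. Apply Lemma~\ref{row} to $D_{b_t}F_{zz'}$ and $F_{qo}$, noting that $c\le k-2$.

Second,
\begin{equation}\label{arow}
(D_{a_t}Z)_{0c}=0\ \text{ for }3\le t<k,\ c\le k-2,\qquad\partial_{a_2}(D_{a_{k-1}}Z)_{0,k-1}=0.
\end{equation}
The first equality follows from Lemma~\ref{row} with $S=U_o$, where $o\sim a_t$. For $t=k-1$ take $U=U_{o_*}$. The lemma and (d) give $(D_{a_{k-1}}Z)_{0,k-1}=U_{02}\,\partial_{a_{k-1}}Z_{2k}$. Now $D_{a_2}U=D_{a_2}Z=0$ by (c), so $\partial_{a_2}U_{02}=\partial_{a_2}Z_{2k}=0$ by (d). The second equality follows.

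Third, put $\Phi_t=(D_{b_t}Z)_{0t}$. Then
\begin{equation}\label{last}
\Phi_{k-1}=0.
\end{equation}
Indeed, by (C7) and (C3), $X_k$ commutes with some $F_{qo}$, $q\in Q_3$. Hence $(X_k)_{02}=[X_k,F_{qo}]_{03}=0$. By (C2), $D_{b_{k-1}}Z$ commutes with $X_k$. So~\eqref{last} follows from~\eqref{brow} and Lemma~\ref{row}.

\emph{Step 3: $D_{b_{t-1}}X_t$ vanishes on $[1,t]$ for $3\le t<k$.} Let $Y$ be $F_{b_{t-1}a_t}$ or $F_{b_{t-1}b_t}$. Its superdiagonal is zero by (a). Take two vertices $o,o'$ given by (C3), and put $S^{(1)}=F_{oo'}$. This matrix commutes with $Y$ and with $X_{t+1}$. Since
$$
0=[S^{(1)},X_{t+1}]_{t-2,t+1}=S^{(1)}_{t-2,t},
$$
it vanishes on $[t-2,t]$. For $2\le s\le t-2$ put $S^{(s)}=F_{qo}$, with $q\in Q_s$ given by (C6). By Lemma~\ref{block}, $Y$ vanishes on $[1,t]$. The claim now follows from (d) and the identity
$$
D_{b_{t-1}}X_t=-D_{a_t}F_{b_{t-1}b_t}-D_{b_t}F_{b_{t-1}a_t}.
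$$

\emph{Step 4: $\partial_{a_2}\Phi_t\ne0$ for $2\le t<k$.} By (b),
\begin{equation}\label{step}
D_{a_t}D_{b_t}Z+D_{b_t}D_{a_t}Z=[X_t,Z].
\end{equation}
For $t=2$ we have $D_{a_2}Z=0$, and the entry $(0,2)$ gives $\partial_{a_2}\Phi_2=-1$. For $t\ge3$ put $b=b_{t-1}$ and apply $D_b$ to~\eqref{step}:
$$
D_bD_{a_t}D_{b_t}Z+D_bD_{b_t}D_{a_t}Z=[D_bX_t,Z]+[X_t,D_bZ].
$$
Take the entries $(0,t)$ of these four terms. The first is $\partial_b\partial_{a_t}\Phi_t$, by~\eqref{brow} and (d). The second is annihilated by $\partial_{a_2}$, by~\eqref{arow} and (d). The third is zero, since both $D_bX_t$ and $Z$ vanish on $[1,t]$. The fourth is $-\sum_l(D_bZ)_{0l}(X_t)_{lt}=-\Phi_{t-1}$, by thinness and~\eqref{brow}. Thus
$$
\partial_b\partial_{a_t}(\partial_{a_2}\Phi_t)=-\partial_{a_2}\Phi_{t-1},
$$
and the claim follows by induction. For $t=k-1$ it contradicts~\eqref{last}.
\end{proof}

\begin{prop}\label{assoc}
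For $5\le k\le n-4$ the nerve of $As^n$ contains a $k$-configuration. Hence $H^*(\mathcal Z_{As^n};\ko)$ has a nontrivial $k$-fold Massey product of 3-dimensional classes.
\end{prop}
\begin{proof}
By Proposition~\ref{induced} we may assume $n=k+4$. Label the vertices of the polygon cyclically by $-4,-3,\ldots,k+1,\infty$, and take the diagonals
\begin{gather*}
J=\{(-2,1),(-1,2)\},\qquad O=\{(-4,k),(-3,k+1)\},\\
a_2=(2,k+1),\quad a_3=(-3,2),\quad a_t=(2,k+4-t)\ \ (4\le t<k),\\
b_t=(0,k+2-t)\ \ (2\le t<k),\qquad a_k=(-3,3),\quad b_k=(-2,4).
\end{gather*}
Comparing endpoints gives (C1) and (C2), with $o_*=(-3,k+1)$. Apart from $a_2$, all $a_t,b_t$ have their endpoints in $[-3,k]$, which gives (C3).

The diagonal $q_j=(j,\infty)$ crosses $(i,i')$ exactly when $i<j<i'$. In particular $q_j\perp O$ for $-3<j<k$. The diagonal $q_2$ crosses every $b_t$ and satisfies (C4). The diagonal $q_0$ crosses $a_3$ and both members of $J$, so it lies in $Q_2$; it gives (C6) for $s=2$. For $3\le s<k$ the diagonal $q_{k+2-s}$ crosses $b_{s-1}$. It also crosses $a_{s+1}$ if $s<k-1$, and $b_k$ if $s=k-1$, so it lies in $Q_s$. It is adjacent to $J$, to $b_t$ for $s\le t<k$, and to $a_t$ for $s+2\le t<k$. This gives (C5) and the rest of (C6). Finally, $q_{k-1}\in Q_3$ satisfies (C7).
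\end{proof}

In the permutohedron a configuration can be made to use almost every facet.

\begin{theo}\label{main}
There is an absolute constant $c$ with the following property. Whenever
$$
5\le k\le\Bigl(1-\frac c{\sqrt n}\Bigr)2^n,
$$
there are classes $\alpha_1,\ldots,\alpha_k\in H^3(\mathcal Z_{Pe^n};\mathbb Z)$ whose Massey product is nontrivial over $\mathbb Z$ and over every field. No $n$-dimensional nestohedron gives a nontrivial product of order greater than $2^n+n/2-2$. In particular, $\mu(n)=(1+o(1))2^n$.
\end{theo}
\begin{proof}
In view of Proposition~\ref{upper} and Theorem~\ref{criterion}, it suffices to construct a $k$-configuration. Enlarging $c$, we may assume $n\ge64$. Put $r=4\lfloor n/16\rfloor$ and split
$$
[n+1]=\{*\}\sqcup H\sqcup T,\qquad H=H_1\sqcup H_2\sqcup H_3\sqcup H_4,\qquad|H_i|=r/4.
$$
Then $r\ge16$ and $|T|\ge3r$. The intersections of a set with $H$ and with $T$ are its \emph{head} and its \emph{tail}.

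\emph{Heads.} The subsets of $H$ can be partitioned into $\binom r{r/2}$ chains in which consecutive sets differ by one element~\cite{BTK}. If $h$ is not the top of its chain, let $h^+$ be its successor. List, in order of nondecreasing size, all sets $h_1,\ldots,h_M$ that meet each $H_i$ and have a successor different from $H$. Then
$$
M\ge2^r-\binom r{r/2}-4\cdot2^{3r/4}-1=\bigl(1-O(n^{-1/2})\bigr)2^r.
$$

\emph{Tails.} The subsets of $T$ of a given size can be listed so that consecutive ones differ by exchanging one element (the revolving door order~\cite{NW}). By symmetry the list may start with any of them. Hence all subsets of $T$ with sizes from $r+8$ to $|T|-2$ can be listed as $\tau_1,\ldots,\tau_N$, with nondecreasing sizes and $|\tau_l\setminus\tau_{l+1}|\le1$. Since $r\le|T|/3$, the proportion of omitted subsets of $T$ is exponentially small in $n$.

The intersection $\tau_1\cap\tau_2\cap\tau_{N-1}\cap\tau_N$ has at least $r+3$ elements. Fix seven of them, and choose distinct $(r+7)$-element sets $\sigma_1,\ldots,\sigma_M\subset T$ containing these seven. This is possible as $\binom{|T|-7}r\ge\binom{2r}r\ge2^r$.

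\emph{The configuration.} The $i$th \emph{block} is the following sequence of $N+1$ pairs of sets, which we call \emph{rungs}:
$$
\bigl(H\cup\sigma_i,\ \{*\}\cup h_i\cup\sigma_i\bigr),\quad\text{then}\quad\bigl(h_i^+\cup\tau_l,\ \{*\}\cup h_i\cup\tau_l\bigr),\quad l=1,\ldots,N.
$$
Write the blocks $1,\ldots,M$ one after another. The total number of rungs is $M(N+1)=(1-O(n^{-1/2}))2^n$, and we choose $c$ so that it is at least $k-3$. Number the first $k-3$ rungs by $j=2,\ldots,k-2$, and denote rung $j$ by $(b_j,a_{j+1})$.

As $|\sigma_1\cup\tau_1|\le2r+15<|T|$, we can choose distinct $x_0,x_1,x_2\in T$ with $x_0\notin\sigma_1\cup\tau_1$. Let $O$ consist of all 3-element subsets of $T'=T\setminus\{x_0,x_1,x_2\}$. Choose $o_*\in O$ contained in $a_{k-1}$, and put
\begin{gather*}
J=\{[n+1]\setminus H_i\colon1\le i\le4\},\qquad a_2=\{*\}\cup o_*,\\
b_{k-1}=H\cup T,\qquad a_k=T\setminus\{x_1\},\qquad b_k=T\setminus\{x_2\}.
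\end{gather*}
The construction has the following properties.
\begin{itemize}
\item[(i)] For $2\le j<k$, the head of $b_j$ lies in no member of $J$, and has more elements than the head of $a_i$ whenever $2\le i\le j+1$.
\item[(ii)] $b_j\not\subset b_i$ for $2\le i<j<k$.
\item[(iii)] The tails of any three consecutive rungs share at least four elements of $T'$.
\end{itemize}
Property (i) is immediate from the choice of heads. For (ii), if the tail of $b_i$ is one of the sets $\sigma_l$, then the tail of $b_j$ is a different set of at least the same size. The same holds if $b_i$ and $b_j$ are in one block. In the remaining cases the head of $b_j$ is different from the head of $b_i$ and at least as large. For (iii), three consecutive sets $\tau_l$ share at least $r+6$ elements, and a triple involving some $\sigma_l$ shares the seven fixed elements.

\emph{Verification.} For $j<k$, condition (C1) follows from (i) and the fact that $*$ lies in $a_2,\ldots,a_{k-1}$ and in the members of $J$, but in no $b_j$. For $j=k$ we also use that $b_k$ is larger than the tails of $a_2,\ldots,a_{k-1}$ and is incomparable with $a_k$. Condition (C2) is clear. Condition (C3) follows from (iii), since $b_{k-1},a_k,b_k$ contain $T'$.

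Every set $q$ chosen below has at most two elements in $T'$ and at least one element outside $T'$. Hence $q\perp O$. Moreover, if $w$ is one of the $a_t,b_t$ or a member of $J$, then $q\sim w$ when $q\subset w$, and $q\perp w$ otherwise.

For (C4) take $q_*=\{*\}$. For (C7) take $\{x_0\}$, which lies in neither $b_2$ nor $a_4$. For (C5), use (ii) and (i) to choose $y\in b_t\setminus b_{s-1}$ and $y'\in(b_t\cap H)\setminus a_{s+1}$. Then $\{y,y'\}\in Q_s$. This set misses at least two of the $H_i$, so it lies in at least two members of $J$.

It remains to check (C6). The heads of $b_{t-1}$ and $b_t$ are equal, or one of them is $H$. So their intersection $q$ is one of these two heads. By (i), $q\perp J\cup\{a_2,\ldots,a_t\}$, and hence $q\in Q_s$ for $s\le t-2$.

Finally, the pair $\{b_{t-1},a_t\}$ is rung $t-1$, which comes after rung $s$. Let $h$ be the head of $a_t$ and $\tau$ its tail, so that $h\cup\tau\subset b_{t-1}\cap a_t$. The set $h$ lies in no member of $J$, nor in $a_2$, nor in any $a_i$ from an earlier block. If rung $s$ is in an earlier block, it follows that $h\in Q_s$. If it is in the same block, choose $y\in\tau\setminus a_{s+1}$. When rung $s$ is the first of the block, $h\cup\{y\}\in Q_s$, by the first alternative in (L). Otherwise rung $s-1$ is in the block too, so there is $y'\in\tau\setminus b_{s-1}$. Then $h\cup\{y,y'\}\in Q_s$, by the second alternative in (L).
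\end{proof}

\begin{rema}
At the top of this range the manifold $\mathcal Z_{Pe^n}$ has dimension $2^{n+1}+n-2=(2+o(1))k$. By the proof of Proposition~\ref{upper}, this is asymptotically the least dimension of \emph{any} 2-connected manifold with a nontrivial $k$-fold Massey product. The dimension of the manifolds in~\cite{L} is quadratic in $k$.
\end{rema}

The two constructions combine to cover all graph-associahedra.

\begin{coro}
\emph{(a)} The largest order of a nontrivial Massey product in $H^*(\mathcal Z_{St^n};\ko)$ is $(1+o(1))2^{n-1}$.

\emph{(b)} There is an absolute constant $c'$ such that, for $k\ge5$ and any connected graph $\Gamma$ with at least $c'k\log k$ vertices, $H^*(\mathcal Z_{P_\Gamma};\ko)$ has a nontrivial $k$-fold Massey product of 3-dimensional classes.
\end{coro}
\begin{proof}
(a) The upper bound is Proposition~\ref{upper} with $m=2^n+n-1$. For the lower bound, apply Proposition~\ref{induced}(a) to the centre of the star and use the configurations in $Pe^{n-1}$.

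(b) The nerve of $Pe^{l-1}$ contains a $k$-configuration for some $l=O(\log k)$. Sort the vertices of $\Gamma$ by their distance from a fixed vertex. If at least $l$ of them lie at the same distance, then the closer vertices form a tube to which Proposition~\ref{induced}(a) applies. Otherwise, once $\Gamma$ has more than $(k+4)l$ vertices, some shortest path has $k+4$ edges. Such a path is induced, and we apply Propositions~\ref{induced}(b) and~\ref{assoc}.
\end{proof}

Some questions remain open. We have not determined the size of $2^n-\mu(n)$, and for associahedra there is a gap between the lower bound $n-4$ and the quadratic upper bound of Proposition~\ref{upper}. Theorem~\ref{criterion} does not treat the order $4$, and it does not assert that the products consist of a single class.

\end{document}
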